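\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}

\title[Climbing chains via divided differences]{Climbing Chains and Grothendieck
Polynomials via Left Divided Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give a short proof of the formula of Lenart, Robinson, and Sottile that
 expresses a Grothendieck polynomial as a sum over marked chains in the Bruhat
 order. The proof covers double Grothendieck polynomials and starts from their
 definition. It rests on one induction, whose step is a single divided difference
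 in the second set of variables.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Lascoux and Sch\"utzenberger~\cite{LS82} obtained the Grothendieck polynomials
$\calG_w$ by applying divided differences to the monomial
$x^\delta=x_1^{n-1}x_2^{n-2}\dotsb x_{n-1}$. This definition does not reveal which
monomials occur in $\calG_w$. Fomin and Kirillov~\cite{FK94} described them by the
diagrams now called pipe dreams. Lenart, Robinson, and Sottile gave another
description, extending one of Bergeron and Sottile for Schubert
polynomials~\cite{BS02}. Their main result~\cite[Theorem~5.6]{LRS} is
\[
  \calG_w\ =\ \sum_\gamma(-1)^{\ell(\gamma)-m(\gamma)}\,x^\delta/x^{\alpha(\gamma)},
  \leqno{(1)}
\]
where $\gamma$ runs over the climbing marked chains from $w$ to the longest
permutation. Dreyer, M\'esz\'aros, and St.~Dizier~\cite{DMS} later used~(1) to find
the leading monomials of the homogeneous components of $\calG_w$.

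The proofs of~(1) in~\cite{LRS} begin with a substantial theorem, such as a
$K$-theoretic Monk formula or the pipe dream formula, and then convert it by geometry
or by a bijection. We prove~(1), together with its version for double polynomials,
directly from the definition. The only facts that we import are the braid relations
for divided differences and the description of covers in the Bruhat order.

Removing the first segment of a chain turns~(1) into a recurrence, which is the
$K$-theoretic co-transition formula stated by Knutson~\cite{Kn}. Our contribution is
a short proof of this recurrence. The idea is to keep the second set of variables
even when the goal is~(1). A divided difference in $y_a,y_{a+1}$ exchanges the values
$a,a{+}1$ of a permutation and commutes with multiplication by $x_k$. As a result, it
carries the recurrence for $s_aw$ to the recurrence for $w$, where $a$ is the first
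entry of $w$ that is out of its final place. No cancellation is involved, as each
chain from $s_aw$ either disappears or yields two chains from $w$.

Section~\ref{S:chains} defines the chains, and Section~\ref{S:groth} defines the
polynomials. Each contains one small lemma. The proof is completed in
Section~\ref{S:main} and compared with earlier work in Section~\ref{S:compare}.
Section~\ref{S:spec}, which plays no part in the proof of~(1), shows that divided
differences also give the other formula of~\cite{LRS}, for specializing a
Grothendieck polynomial at several sets of variables.

\section{Climbing chains in the Bruhat order}\label{S:chains}

Permutations in $\calS_n$ are written in one-line notation, $\ell$ is length, and
$\omega_0=[n,\dotsc,2,1]$. Let $t_{k,b}$ be the transposition of $k<b$, and let
$s_a=t_{a,a+1}$. These exchange positions when multiplied on the right and values
when multiplied on the left. Thus $\ell(s_aw)<\ell(w)$ exactly when $a{+}1$ is to the
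left of $a$ in $w$. There is a Bruhat cover $w\lessdot wt_{k,b}$ exactly when
$w(k)<w(b)$ and no position between $k$ and $b$ holds a value between $w(k)$ and
$w(b)$~\cite[Lemma~2.1.4]{BB}.

The {\bf level} of $w\neq\omega_0$ is the least $k$ with $w(k)\neq n+1-k$. For this
$k$ we have $w(k)\leq n-k$. A {\bf climbing marked chain} $\gamma$ from $w$ is a chain
\[
  w=v_0\lessdot v_1\lessdot\dotsb\lessdot v_r=\omega_0,
  \qquad v_i=v_{i-1}t_{k_i,b_i},
\]
in which $k_i$ is the level of $v_{i-1}$ and some covers are marked. The $i$th cover
may be left unmarked only if $i>1$, $k_{i-1}=k_i$, and $b_{i-1}>b_i$. Set
$\ell(\gamma)=r$, let $m(\gamma)$ be the number of marks, and let $x^{\alpha(\gamma)}$
be the product of the $x_{k_i}$ over the marked covers.

In~\cite{LRS} such a chain is a concatenation of marked chains in the $k$-Bruhat
orders for $k=1,\dotsc,n-1$, the $k$th of which ends at a permutation
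$[n,\dotsc,n{+}1{-}k,\dotsc]$. The first $k-1$ entries cannot grow during the $k$th
piece, so all of its covers use transpositions $t_{k,b}$. The two definitions
therefore agree.

Let $\calC_k(w)$ be the set of sequences $B=(b_1>\dotsb>b_p)$ of positions after $k$,
the empty sequence included, for which
\[
  w\ \lessdot\ wt_{k,b_1}\ \lessdot\ \dotsb\ \lessdot\
  wt_{k,b_1}\dotsb t_{k,b_p}\ =:\ w_B .
\]
Write $|B|=p$, and write $B<b$ if every term of $B$ is less than $b$. If $w$ has level
$k$, then so does every permutation that precedes $w_B$ in this chain. Cutting a
climbing marked chain just before its second mark (or at its end, if it has only one
mark) thus gives the following description.
\begin{equation}\label{E:cut}
 \parbox{0.85\textwidth}{A climbing marked chain from a permutation $w$ of level $k$
 is, in a unique way, a nonempty $B\in\calC_k(w)$ with only its first cover marked,
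 followed by an arbitrary climbing marked chain from $w_B$.}
\end{equation}

\begin{lemma}\label{L:chains}
 Suppose that $w(k)=a$ and $w(b)=a+1$ with $k<b$. Set $u=s_aw=wt_{k,b}$ and
 $A=\{B\in\calC_k(u)\mid B<b\}$.
 \begin{enumerate}
  \item[(a)] For $B\in\calC_k(u)$, the value $a{+}1$ is to the left of $a$ in $u_B$ if
        and only if $B\in A$.
  \item[(b)] The members of $\calC_k(w)$ are the sequences $B$ and $(b,B)$ for
        $B\in A$. Their endpoints are $w_B=s_au_B$ and $w_{(b,B)}=u_B$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (a) The entry in position $k$ starts at $a{+}1$ and grows at each step, so the value
 $a$ never leaves position $b$. The value $a{+}1$ remains in position $k$ if $B$ is
 empty. Otherwise it moves to position $b_1$ at the first step and stays there.

 (b) Since $w\lessdot u$, the members of $\calC_k(w)$ that begin with $b$ are the
 $(b,B)$ with $B\in A$. None begins with $b_1>b$, as the value $a{+}1$ in position $b$
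 would obstruct the first cover. Whether a sequence $B<b$ lies in $\calC_k(w)$ depends
 only on the relative order of the first $b-1$ entries of $w$, and this order is the
 same for $u$. The endpoints are as stated because $w=s_au$ and $wt_{k,b}=u$.
\end{proof}

\section{Double Grothendieck polynomials}\label{S:groth}

Write $x\oplus y=x+y-xy=1-(1-x)(1-y)$. On $\Z[x_1,\dotsc,x_n,y_1,\dotsc,y_n]$, let
$s_i$ exchange $x_i$ and $x_{i+1}$, and set
\[
  \partial_if\ =\ \frac{f-s_if}{x_i-x_{i+1}}\,,\qquad
  \pi_if\ =\ \partial_i\bigl((1-x_{i+1})f\bigr)\ =\ f+(1-x_i)\partial_if .
\]
The operator $\pi_i$ is linear over the polynomials symmetric in $x_i,x_{i+1}$, and it
is a projection onto them. Also $\pi_i(x_i\oplus y_j)=1$. The $\pi_i$ satisfy the
braid relations, so $\pi_z=\pi_{i_1}\dotsb\pi_{i_r}$ is well defined for a reduced
word $z=s_{i_1}\dotsb s_{i_r}$. The {\bf double Grothendieck polynomials} are
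\[
  \calG_w\ =\ \pi_{w^{-1}\omega_0}\Delta,\qquad\text{where}\qquad
  \Delta\ =\ \prod_{i+j\leq n}(x_i\oplus y_j).
\]
The ordinary Grothendieck polynomials are their values at $y=0$.

Let $\rho_a$ be the operator $\pi_a$ with the variables $y$ in place of $x$. It
commutes with each $\pi_i$ and with multiplication by each $x_i$. Comparing the two
expressions for $\pi_a$ above gives
\begin{equation}\label{E:commute}
  (\rho_a-1)\bigl((1-y_{a+1})f\bigr)\ =\ (1-y_a)\,\rho_af .
\end{equation}
The quotient $\Delta/(x_{n-a}\oplus y_a)$ is symmetric in $y_a,y_{a+1}$ and also in
$x_{n-a},x_{n-a+1}$. Hence
\begin{equation}\label{E:corner}
  \rho_a\Delta\ =\ \Delta/(x_{n-a}\oplus y_a)\ =\ \pi_{n-a}\Delta .
\end{equation}
This yields the well-known left recursion.

\begin{lemma}\label{L:left}
 If $a{+}1$ is to the left of $a$ in $v$, then $\rho_a\calG_v=\calG_{s_av}$.
 Otherwise, $\rho_a\calG_v=\calG_v$.
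\end{lemma}

\begin{proof}
 Put $z=v^{-1}\omega_0$. In the first case $(s_av)^{-1}\omega_0=zs_{n-a}$ is longer
 than $z$, so
 $\calG_{s_av}=\pi_z\pi_{n-a}\Delta=\pi_z\rho_a\Delta=\rho_a\calG_v$.
 In the second case $\calG_v=\rho_a\calG_{s_av}$ by the first, and $\rho_a^2=\rho_a$.
\end{proof}

\section{The chain formula}\label{S:main}

\begin{prop}\label{P:recurrence}
 If $w$ has level $k$ and $a=w(k)$, then
 \begin{equation}\label{E:recurrence}
  (1-x_k)(1-y_a)\,\calG_w\ =\ \sum_{B\in\calC_k(w)}(-1)^{|B|}\,\calG_{w_B}.
 \end{equation}
\end{prop}

\begin{proof}
 Fix $k$ and use downward induction on $a\leq n-k$. The entries of $w$ before position
 $k$ all exceed $a{+}1$, so $a{+}1=w(b)$ for some $b>k$. Let $u$ and $A$ be as in
 Lemma~\ref{L:chains}. By Lemma~\ref{L:left}, $\calG_w=\rho_a\calG_u$.

 Suppose that $a=n-k$. Then $z=u^{-1}\omega_0$ fixes $1,\dotsc,k$, so $\pi_z$ commutes
 with multiplication by $x_k\oplus y_a$. By~\eqref{E:corner},
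 \[
   (x_k\oplus y_a)\,\calG_w\ =\ \pi_z\bigl((x_k\oplus y_a)\,\rho_a\Delta\bigr)
   \ =\ \pi_z\Delta\ =\ \calG_u .
 \]
 This is~\eqref{E:recurrence}, since here $\calC_k(w)=\{\emptyset,(b)\}$.

 Suppose that $a<n-k$. Then $u$ has level $k$ and $u(k)=a+1$, so by induction
 \[
   (1-x_k)(1-y_{a+1})\,\calG_u\ =\ \sum_{B\in\calC_k(u)}(-1)^{|B|}\,\calG_{u_B}.
 \]
 Apply $\rho_a-1$. By~\eqref{E:commute}, the left side becomes
 $(1-x_k)(1-y_a)\calG_w$. By Lemmas~\ref{L:left} and~\ref{L:chains}(a), the right side
 becomes
 \[
   \sum_{B\in A}(-1)^{|B|}\bigl(\calG_{s_au_B}-\calG_{u_B}\bigr).
 \]
 By Lemma~\ref{L:chains}(b), this is the right side of~\eqref{E:recurrence}.
\end{proof}

Give a cover $v\lessdot vt_{k,b}$ the weight $x_k\oplus y_{v(k)}$, and let
$\wt(\gamma)$ be the product of the weights of the marked covers of $\gamma$.

\begin{thm}[{\cite[Theorem~5.6 and Corollary~6.11]{LRS}}]\label{T:main}
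 For every $w\in\calS_n$,
 \[
   \calG_w(x;y)\ =\ \sum_\gamma(-1)^{\ell(\gamma)-m(\gamma)}\,\Delta/\wt(\gamma),
 \]
 where $\gamma$ runs over the climbing marked chains from $w$. At $y=0$ this is
 formula~{\rm(1)}.
\end{thm}

\begin{proof}
 For $w=\omega_0$ both sides are $\Delta$. If $w$ has level $k$, then moving the term
 $B=\emptyset$ of~\eqref{E:recurrence} to the left side gives
 \[
   \calG_w\ =\ \sum_{\emptyset\neq B\in\calC_k(w)}
    \frac{(-1)^{|B|-1}}{x_k\oplus y_{w(k)}}\;\calG_{w_B}.
 \]
 The chain $B$, marked as in~\eqref{E:cut}, has $|B|-1$ unmarked covers and one marked
 cover of weight $x_k\oplus y_{w(k)}$. The formula follows from~\eqref{E:cut} by
 downward induction on $\ell(w)$. At $y=0$, $\Delta$ becomes $x^\delta$ and
 $\wt(\gamma)$ becomes $x^{\alpha(\gamma)}$.
\end{proof}

\begin{ex}
 We carry out the inductive step of Proposition~\ref{P:recurrence} for $w=1423$. Here
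 $k=a=1$, $b=3$, and $u=2413$. The set $\calC_1(u)$ consists of $\emptyset$, $(2)$,
 $(4)$, and $(4,2)$, so
 \[
  (1-x_1)(1-y_2)\,\calG_{2413}\ =\ \calG_{2413}-\calG_{4213}-\calG_{3412}+\calG_{4312}.
 \]
 The operator $\rho_1-1$ kills the last two terms, in which $1$ precedes $2$, and
 splits each of the first two:
 \[
  (1-x_1)(1-y_1)\,\calG_{1423}\ =\
  (\calG_{1423}-\calG_{2413})-(\calG_{4123}-\calG_{4213}).
 \]
 These terms correspond to the members $\emptyset$, $(3)$, $(2)$, and $(3,2)$ of
 $\calC_1(w)$.
\end{ex}

\section{Comparison with other proofs}\label{S:compare}

There are three routes to~(1) in~\cite{LRS}. The first computes the pullback of a
Schubert class along the pattern map, using the basis of boundary ideal sheaves, and
evaluates the resulting structure constants by Lenart's Monk formula~\cite{Le03}. The
second matches chains with the terms of a branching formula of Lascoux and
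Sch\"utzenberger~\cite{LS82}. The third matches chains with marked rc-graphs and
invokes the Fomin--Kirillov formula, whose proof uses the Yang--Baxter equation in the
$0$-Hecke algebra. The double formula is obtained there only by the third route. None
of these results is used in Sections~\ref{S:chains}--\ref{S:main}.

The closest earlier argument is that of Knutson~\cite{Kn}, who derives the pipe dream
formula for double Schubert polynomials from a co-transition recurrence. He deduces
that recurrence from an equivariant Monk rule, proved by support and degree
considerations and five cases of the Leibniz rule. Proposition~\ref{P:recurrence} is
the $K$-theoretic recurrence that he states in~\cite[\S6]{Kn}, in terms of least upper
bounds of sets of covers. His discussion of its proof appeals to the reducedness of
intersections of matrix Schubert varieties. Weigandt~\cite[\S5]{We} treats the same
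recurrence on pipe dreams.

One may also obtain~\eqref{E:recurrence} from a general Chevalley formula. In
equivariant $K$-theory, its case $k=1$ is an instance of the formula of Lenart and
Postnikov~\cite{LP}. Lascoux~\cite[Theorem~6.4]{La90} had expressed such products by
applying to $\Delta$ first some operators $\pi_i-1$ and then some operators $\pi_i$,
and Pons~\cite{Po} derived the chains from that expression. For $k=1$, our induction
amounts to Lascoux's expression with the operators $\pi_i-1$ transferred to the
variables $y$. They can then be applied last and one at a time, which is why the
combinatorics shrinks to Lemma~\ref{L:chains}.

The tools themselves are standard. Left divided differences are studied in general
in~\cite{MNS}, and a form of Lemma~\ref{L:left} appears in~\cite[Lemma~2.11]{Sa}.
Recursions on the left are used to prove more general Chevalley and Pieri formulas
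in~\cite{KNS,Sa}.

\section{Specialization at several sets of variables}\label{S:spec}

In this section $y=0$, and we use the following standard facts
(see~\cite{La90} and~\cite[\S2.1]{NST}). The $\calG_w$ for $w\in\calS_n$ are a basis
of the span $R_n$ of the monomials dividing $x^\delta$. This span is a complement to
the ideal $I_n$ generated by the symmetric polynomials without constant term. The
operators $\mu_i=\pi_i-1$ satisfy the braid relations and $\mu_i^2=-\mu_i$. If
$\lambda_z(f)$ denotes the constant term of $\mu_zf$, then $\lambda_z$ vanishes on
$I_n$ and $\lambda_z(\calG_w)=\delta_{z,w}$. The Schubert structure constants are
therefore $c^z_{w,v}=\lambda_z(\calG_w\calG_v)$.

Let $\{1,\dotsc,n\}=P_1\sqcup\dotsb\sqcup P_s$ and $\beta_i=|P_i|$. Cut
$\{1,\dotsc,n\}$ into consecutive intervals of sizes $\beta_1,\dotsc,\beta_s$. Let
$Y_i$ be the variables indexed by the $i$th interval, and let
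$\calS_\beta=\calS_{\beta_1}\times\dotsb\times\calS_{\beta_s}$ be the group preserving
the intervals. Let $\varepsilon$ be the permutation that maps each $P_i$ increasingly
onto the $i$th interval. Then $\ell(u\varepsilon)=\ell(u)+\ell(\varepsilon)$ for
$u\in\calS_\beta$, and
$\varepsilon f=f(x_{\varepsilon(1)},\dotsc,x_{\varepsilon(n)})$ specializes the
variables indexed by $P_i$ to $Y_i$. The next result is the part
of~\cite[Theorem~9.1]{LRS} that concerns Grothendieck polynomials. Its cohomological
form goes back to~\cite{BS98}, and computing structure constants by the Leibniz rule
is a classical device~\cite{Ma}.

\begin{thm}
 If $w\in\calS_n$ and
 $\varepsilon\calG_w\in R_{\beta_1}(Y_1)\otimes\dotsb\otimes R_{\beta_s}(Y_s)$, then
 \[
   \varepsilon\calG_w\ =\ \sum_{u=(u^1,\dotsc,u^s)\in\calS_\beta}
    c^{u\varepsilon}_{w,\varepsilon}\;\calG_{u^1}(Y_1)\dotsb\calG_{u^s}(Y_s).
 \]
\end{thm}

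\begin{proof}
 Work modulo the ideal $J$ generated by $I_{\beta_1}(Y_1),\dotsc,I_{\beta_s}(Y_s)$. By
 the facts above, applied in each set of variables, the $\lambda_u$ for
 $u\in\calS_\beta$ are the coordinates modulo $J$ in the basis of products
 $\calG_{u^1}(Y_1)\dotsb\calG_{u^s}(Y_s)$.

 Since $\lambda_u(\mu_\varepsilon\calG_\varepsilon)
 =\lambda_{u\varepsilon}(\calG_\varepsilon)=\lambda_u(1)$, we have
 $\mu_\varepsilon\calG_\varepsilon\equiv1$. If $\ell(z)<\ell(\varepsilon)$, then
 $\mu_z\calG_\varepsilon\equiv0$. Indeed, $\mu_u\mu_z=\pm\mu_{z'}$ for some
 $z'\in\calS_\beta z$, and this coset does not contain $\varepsilon$.

 By the Leibniz rule $\mu_i(fg)=(s_if)\,\mu_ig+(\mu_if)\,g$, the polynomial
 $\mu_\varepsilon(\calG_w\calG_\varepsilon)$ equals
 $(\varepsilon\calG_w)\,\mu_\varepsilon\calG_\varepsilon$ plus polynomial multiples of
 $\mu_z\calG_\varepsilon$ with $\ell(z)<\ell(\varepsilon)$. It is thus congruent to
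 $\varepsilon\calG_w$. Applying $\lambda_u$ gives
 $\lambda_u(\varepsilon\calG_w)=\lambda_{u\varepsilon}(\calG_w\calG_\varepsilon)
 =c^{u\varepsilon}_{w,\varepsilon}$. The two sides of the formula are therefore
 congruent, and they lie in a complement to $J$, so they are equal.
\end{proof}

\end{document}
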